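\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,thmtools,thm-restate,hyperref}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\cals}{\mathcal{S}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\CAT}{CAT}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
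\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[$L^2$-torsion of buildings]{$L^2$-torsion of buildings and of fully irreducible automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the $L^2$-torsion of uniform lattices in buildings of
critical thickness whose nerve is a flag sphere. It applies to every $L^2$-acyclic
thick Fuchsian building, and it gives non-zero values in every dimension $n\ge2$. We
use it to compute the $L^2$-torsion of infinitely many atoroidal fully irreducible
automorphisms of free groups. The values are rational multiples of logarithms of
rational numbers and span a $\IQ$-vector space of infinite dimension. We also show
that the $L^2$-torsions of hyperbolic virtually free-by-cyclic groups without
non-trivial finite normal subgroups are dense in a half-line, whereas the volumes of
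hyperbolic $3$-orbifolds are well-ordered.
\end{abstract}

\maketitle

\section{Introduction}

This paper computes the $L^2$-torsion of lattices in a class of buildings, and with
it the $L^2$-torsion of certain automorphisms of free groups. We first recall which
values of the invariant are known.

Let $G$ be a group with a finite classifying space and vanishing $L^2$-Betti numbers.
Subject to a determinant class condition, $G$ has an $L^2$-torsion
$\rho^{(2)}(G)\in\IR$, see~\cite{Lueck}. For a hyperbolic $3$-manifold $M$ of finite
volume it equals $-\vol(M)/6\pi$ by L\"uck--Schick~\cite{LS}. It has been computed
for closed locally symmetric spaces~\cite{HS,Olbrich}. For right-angled Artin groups
and related complexes of groups, Okun--Schreve~\cite{OS} express it through the
torsion in the homology of one finite complex.

Hughes and L\"uck~\cite{HL} prove a combination formula and reduce the $L^2$-torsion
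$\rho^{(2)}(\Phi)$ of an automorphism of a one-ended hyperbolic group to the case of
surfaces. The non-zero values which they obtain come from volumes of hyperbolic
manifolds. They stress how few other computations there are, and they suggest that
the invariant behaves like a volume in general. The first test case is an automorphism
$\Phi$ of a finitely generated free group $F$, where
$\rho^{(2)}(\Phi)=\rho^{(2)}(F\rtimes_\Phi\IZ)$. Clay bounded this number, showed
that it vanishes if $\Phi$ grows polynomially, and conjectured that it is negative
otherwise~\cite{Clay17,Clay21}; see also~\cite{RA}. We know of no published value for
an atoroidal fully irreducible automorphism.

To state our results, let $(W,S)$ be a Coxeter system with $S$ finite. Let $\cals$ be
the set of \emph{spherical} subsets $T\subseteq S$, that is, those which generate a
finite subgroup $W_T$. The non-empty ones are the simplices of the \emph{nerve} $L$.
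Let $\calc$ be the set of chambers of a building of type $(W,S)$ in which every
$s$-panel has $q_s+1<\infty$ chambers, and let $X$ be its Davis realisation. By a
\emph{uniform lattice} we mean a group $G$ which acts on $\calc$ by type-preserving
automorphisms, with finite stabilisers and finitely many orbits. Its covolume is
\[
  \vol(G)=\sum_{x\in G\backslash\calc}\frac1{|G_x|}.
\]

For $T\in\cals$ let $N_T$ be the number of chambers in a residue $R$ of type $T$. The
\emph{Steinberg lattice} of $R$ consists of the functions $R\to\IZ$ whose sum over
each panel of $R$ is zero. Let $r_T$ be its rank and let $\disc_T$ be its Gram
determinant for the standard inner product. If $|T|=2$, then $\disc_T$ is the number
of spanning trees of the generalised polygon $R$. For $T\in\cals$ and $U\subseteq S$
put
\[
  D_T=\disc_T\cdot\Bigl(\frac{r_T}{N_T}\Bigr)^{r_T}\in\IQ^{>0},
  \qquad
  \chi_U=\sum_{T\in\cals,\;T\subseteq U}\frac{(-1)^{|T|}}{N_T}.
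\]
We call the building \emph{critical} if $\chi_S=0$ and $\chi_U\ge0$ for all
$U\subseteq S$. Our main result is the following.

\begin{restatable*}{theorem}{thmMain}\label{thm:main}
Let $G$ be a uniform lattice in a critical building whose nerve is a flag PL
triangulation of a sphere. Then $X$ is $\det$-$L^2$-acyclic and
\[
  \rho^{(2)}(X;\caln(G))=-\frac{\vol(G)}2\cdot\sum_{T\in\cals}(-1)^{|T|}\,\frac{\ln D_T}{N_T}.
\]
\end{restatable*}

The left hand side is $\rho^{(2)}(G)$ if $G$ is virtually torsion-free. The
Determinant Conjecture is not assumed. A thick Fuchsian building is critical as soon
as it is $L^2$-acyclic, so for these buildings the theorem covers every case in which
the $L^2$-torsion is defined (Corollary~\ref{cor:Fuchsian}).

The formula is simplest for right-angled buildings. Given a flag complex $L$ with
vertex set $S$ and integers $m_s\ge2$, consider the graph product
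\[
  \Gamma(L,m)=\bigl\langle\, x_s\ (s\in S)\bigm| x_s^{m_s},\ [x_s,x_{s'}]\text{ for each edge }\{s,s'\}\text{ of }L\,\bigr\rangle .
\]
It acts simply transitively on the chambers of a right-angled building with nerve $L$
and $q_s=m_s-1$. We call $(L,m)$ critical if this building is. Write $\lk(s)$ for the
set of neighbours of $s$, and put
\[
  g(a)=(1-a)\ln(1-a)-a\ln a .
\]

\begin{restatable*}{theorem}{thmGraphProd}\label{thm:graph_products}
Let $L$ be a flag PL triangulation of $S^{n-1}$ and let $(L,m)$ be critical. Then
\[
  \rho^{(2)}(\Gamma(L,m))=\frac{(-1)^{n-1}}2\cdot\sum_{s\in S}\chi_{\lk(s)}\cdot g(1/m_s).
\]
If $L$ is not a join and some $m_s$ is at least $3$, then the sum is positive.
\end{restatable*}

Criticality is a Diophantine condition, but it can be met in all dimensions.

\begin{restatable*}{theorem}{thmExistence}\label{thm:existence}
For every $n\ge2$ there are infinitely many critical pairs $(L,m)$ such that $L$ is a
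flag PL triangulation of $S^{n-1}$ which is not a join, and $m_s\ge3$ for all $s$. For
$n\le4$ they can be chosen so that $\Gamma(L,m)$ is hyperbolic.
\end{restatable*}

For instance, the hexagon with labels $4,6,4,6,4,6$ is critical. The associated
hyperbolic group $\Gamma$ has
\[
  \rho^{(2)}(\Gamma)=-\frac18\,\ln\frac{3^2\cdot5^5}{2^{12}}=-0.2408\ldots
\]
In dimension two these groups are virtually free-by-cyclic, and we obtain the
$L^2$-torsion of their monodromies.

\begin{restatable*}{theorem}{thmAutos}\label{thm:autos}
Let $L$ be a cycle with vertex set $\IZ/p$, where $p\ge5$. Let $m_i\ge3$ be integers
such that the numbers $a_i=1/m_i$ satisfy $\sum_i(a_i-a_ia_{i+1})=1$. Then
$\Gamma(L,m)$ has a subgroup $F\rtimes_\Phi\IZ$ of finite index with $F$ finitely
generated and free. For every such subgroup, of index $d$ say, $\Phi$ is atoroidal and
fully irreducible, and
\[
  \rho^{(2)}(\Phi)=-\frac d2\cdot\sum_{i\in\IZ/p}(1-a_{i-1}-a_{i+1})\cdot g(a_i)<0 .
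\]
The numbers $\rho^{(2)}(\Phi)$ obtained in this way span a $\IQ$-vector space of
infinite dimension.
\end{restatable*}

The last assertion settles the free-by-cyclic analogue of Thurston's problem on
rational relations between volumes~\cite[Problem~23]{Thurston}.

The formula also lets us test the analogy with volume. By the J\o rgensen--Thurston
theorem, extended to orbifolds by Dunbar--Meyerhoff~\cite{DM}, the numbers
$-\rho^{(2)}(\Gamma)$ for lattices $\Gamma\le\operatorname{PSL}_2(\mathbb C)$ form a
well-ordered set. This fails for the corresponding class of virtually free-by-cyclic
groups.

\begin{restatable*}{theorem}{thmDense}\label{thm:dense}
There is $c>0$ such that the numbers $-\rho^{(2)}(\Gamma)$ are dense in $[c,\infty)$,
where $\Gamma$ runs through the hyperbolic groups which have no non-trivial finite
normal subgroup and are virtually mapping tori of fully irreducible automorphisms of
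free groups.
\end{restatable*}

In addition, the $L^2$-torsions of torsion-free hyperbolic groups of dimension at most
three are dense in $\IR$ (Corollary~\ref{cor:no_gap}).

The proof of Theorem~\ref{thm:main} is an induction over amalgam decompositions of
$W$. The pieces are not $L^2$-acyclic, so the sum formula used in~\cite{HL} acquires a
correction term, which measures the angles between two spaces of $L^2$-cycles. We show
that the projections onto these two spaces are freely independent in a suitable corner
of the von Neumann algebra. The correction term then depends only on dimensions, and
the corrections telescope.

Several ingredients come from earlier work. The $L^2$-Betti numbers of buildings in
this range, and the role of the growth series, are due to
Dymara--Januszkiewicz~\cite{DJ} and Davis--Dymara--Januszkiewicz--Okun~\cite{DDJO}. In
the right-angled case the inequalities $\chi_U\ge0$ are those of
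Shearer~\cite{Shearer,ScSo}, and our projections are studied with the help of free
products in~\cite{Garncarek,RS,CJ}. The use of the $S$-transform to compute
determinants follows Haagerup--Larsen~\cite{HaLa}. For trees our computation recovers
the spanning tree constant of McKay~\cite{McKay,Lyons}. The virtual fibring in
Theorem~\ref{thm:autos} is an application of Kielak's theorem~\cite{Kielak}, and full
irreducibility is proved with Wise's sectional curvature~\cite{Wise,JW}.

\begin{remark}
Our results concern special automorphisms and do not prove Clay's conjecture in
general. Moreover, the proof of Theorem~\ref{thm:dense} relies on finite subgroups of
unbounded order. It therefore leaves the following question unanswered.
\end{remark}

\begin{question}
Is the set of all numbers $-\rho^{(2)}(\Phi)$, for automorphisms $\Phi$ of finitely
generated free groups, well-ordered?
\end{question}

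\tableofcontents

\section{Basics about \texorpdfstring{$L^2$}{L2}-torsion and buildings}

\subsection{Determinants}
All Hilbert $\caln(G)$-modules are finitely generated. We write $\det$ for the
Fuglede--Kadison determinant in the sense of~\cite[Section~3.2]{Lueck}, so the kernel
of a morphism is disregarded. A finite Hilbert complex is \emph{$\det$-$L^2$-acyclic}
if its reduced homology vanishes and all its differentials have positive determinant.
For such a chain complex with differentials $c_p$ one has
$\rho^{(2)}=-\sum_p(-1)^p\ln\det(c_p)$. We use the following facts,
see~\cite[Theorem~3.14, Lemma~3.15, and Theorem~3.35~(1)]{Lueck}.

\begin{lemma}\label{lem:basics}\
\begin{enumerate}
\item\label{basics:det} If $f$ has dense image and $f'$ is injective, then
  $\det(f'f)=\det(f')\det(f)$. We always have $\det(ff^*)=\det(f)^2$. The determinant
  is multiplicative under direct sums, and it is $1$ on block triangular matrices with
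  identities on the diagonal.
\item\label{basics:sum} Let $0\to C\to D\to E\to0$ be an exact sequence of finite
  Hilbert complexes which in each degree is the inclusion of an orthogonal summand
  followed by the projection onto its complement. If two of the complexes are
  $\det$-$L^2$-acyclic, then so is the third, and
  $\rho^{(2)}(D)=\rho^{(2)}(C)+\rho^{(2)}(E)$.
\end{enumerate}
\end{lemma}

In the $L^2$-chain complex of a proper cocompact $G$-$CW$-complex we take the cells as
an orthonormal basis. With this convention, passing to a subgroup of finite index
multiplies $\rho^{(2)}$ by the index. If $G$ has a torsion-free subgroup $G_0$ of
finite index, then $\rho^{(2)}(G)$ means $\rho^{(2)}(G_0)/[G:G_0]$.

\subsection{Buildings}
Our references are~\cite{AB} and~\cite[Chapter~18]{Davis}. Until the end of
Section~\ref{sec:torsion} we fix a building $\calc$ and a uniform lattice $G$ as in the
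introduction. Let $\delta\colon\calc\times\calc\to W$ be the Weyl distance and $\ell$
the word length on $W$. For $U\subseteq S$, the \emph{$U$-residue} of a chamber $x$ is
the set of chambers $y$ with $\delta(x,y)\in W_U$.

We recall the \emph{gate property}~\cite[Section~5.3]{AB}. If $x$ is a chamber and $R$
is a $U$-residue, then $\delta(x,R)$ is a left coset of $W_U$. There is a unique
$z\in R$ for which $\delta(x,z)$ is the shortest element of this coset, and
\begin{equation}\label{eq:gate}
  \delta(x,y)=\delta(x,z)\,\delta(z,y)\qquad\text{for all }y\in R.
\end{equation}
Applied to panels, this shows that the number of chambers $y$ with $\delta(x,y)=w$ is
$q_w=q_{s_1}\cdots q_{s_k}$, where $s_1\cdots s_k$ is a reduced word for $w$.

Let $\calm$ be the von Neumann algebra of bounded $G$-equivariant operators on
$\ell^2(\calc)$. We divide all von Neumann traces and dimensions by $\vol(G)$. Thus
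$\calm$ has the tracial state
\[
  \tau(f)=\frac1{\vol(G)}\sum_{x\in G\backslash\calc}\frac{f(x,x)}{|G_x|},
\]
where $f(x,y)$ denotes a matrix coefficient. For $T\in\cals$ let $\calc_T$ be the set
of $T$-residues. Then $\dim\ell^2(\calc_T)=1/N_T$.

\begin{definition}[The complexes $C_U$]
Order $S$. For $U\subseteq S$ define a Hilbert cochain complex by
\[
  C_U^k=\bigoplus_{T\in\cals,\;T\subseteq U,\;|T|=k}\ell^2(\calc_T).
\]
The component of the differential $d_U^k$ from $T$ to $T\cup\{s\}$ sends a $T$-residue
to the $(T\cup\{s\})$-residue containing it, with the sign
$(-1)^{|\{s'\in T\,:\,s'<s\}|}$.

Put $\St_U=\ker d^0_U$. This is the space of functions in $\ell^2(\calc)$ whose sum over
each $s$-panel with $s\in U$ is zero. Let $h_U\in\calm$ be the projection onto $\St_U$.
Let $\overline C_U$ be the complex obtained from $C_U$ by replacing $C^0_U$ with
$\St_U^\perp$.
\end{definition}

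For a $\det$-$L^2$-acyclic cochain complex $C$ put
\[
  \Theta(C)=\frac1{\vol(G)}\sum_k(-1)^k\ln\det(d^k),
\]
and abbreviate $\Theta(U)=\Theta(\overline C_U)$. The Euler characteristic of $C_U$ is
$\chi_U$. Hence
\begin{equation}\label{eq:dimension}
  \tau(h_U)=\chi_U\qquad\text{if $\overline C_U$ is $L^2$-acyclic.}
\end{equation}

\begin{lemma}[The spherical case]\label{lem:spherical}
Let $T\in\cals$. The numbers $r_T$ and $\disc_T$ do not depend on the residue used to
define them. The complex $\overline C_T$ is $\det$-$L^2$-acyclic, and
\[
  \chi_T=\frac{r_T}{N_T},\qquad 2\,\Theta(T)=\frac{\ln\disc_T}{N_T}.
\]
\end{lemma}

\begin{proof}
The complex $C_T$ is the Hilbert sum, over all $T$-residues $R$, of the
complexifications of finite complexes $(C_R,d_R)$ of based free abelian groups. Up to
reindexing, $C_R$ is the augmented chain complex of the spherical building $R$. By the
Solomon--Tits theorem it is exact over $\IZ$ in positive degrees, and $\ker d_R^0$ is
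the Steinberg lattice. Its Euler characteristic gives $r_T=N_T\chi_T$.

Let $d\colon\IZ^a\to\IZ^b$ be a homomorphism. The orthogonal projection of $\IZ^a$ to
$(\ker d)^\perp$ is a lattice with Gram determinant $\disc(\ker d)^{-1}$, and $d$ maps
it isomorphically onto $\im d$. So the product $\det(d)$ of the non-zero singular
values satisfies $\det(d)^2=\disc(\ker d)\cdot\disc(\im d)$. By exactness,
\[
  \prod_k\det(d_R^k)^{2(-1)^k}=\disc(\ker d^0_R).
\]

We check that the left hand side is independent of $R$. Let $E_w$ be the matrix of the
relation $\delta(x,y)=w$ on $R$. These matrices multiply as in the Hecke algebra of
$W_T$ with parameters $q_s$, and $E_w$ has trace zero for $w\ne1$. For $T'\subseteq T$
identify the summand of type $T'$ isometrically with the image of the projection
$N_{T'}^{-1}\sum_{w\in W_{T'}}E_w$. Then $d_R^k$ becomes a matrix over the Hecke algebra
which does not depend on $R$. Therefore the traces of the powers of $(d_R^k)^*d_R^k$ do
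not depend on $R$, and neither do the singular values.

Finally, $\ln\det(d_T^k)=\sum_{R\in G\backslash\calc_T}|G_R|^{-1}\ln\det(d_R^k)$ and
$\sum_{R\in G\backslash\calc_T}|G_R|^{-1}=\vol(G)/N_T$. This gives the formula for
$\Theta(T)$.
\end{proof}

\section{Free independence of Steinberg projections}

The first lemma is known, compare~\cite{DDJO}. What matters for us is that the
non-zero matrix coefficients of $h_U$ depend on $U$ only through a scalar factor.

\begin{lemma}\label{lem:kernel}
Let $U\subseteq S$, let $x,y\in\calc$, and put $w=\delta(x,y)$. Then
\[
  h_U(x,y)=\begin{cases}\tau(h_U)\cdot(-1)^{\ell(w)}q_w^{-1}&\text{if }w\in W_U,\\
  0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Put $\omega=\sum_{w\in W_U}q_w^{-1}\in(0,\infty]$ and let $f\in\St_U$. Suppose that
$s\in U$ and $\ell(ws)>\ell(w)$. By the gate property, the chambers at distance $w$ or
$ws$ from $x$ form a union of $s$-panels, so $f$ has sum zero on them. Induction on
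$\ell(w)$ yields
\begin{equation}\label{eq:radial}
  \sum_{y\,:\,\delta(x,y)=w}f(y)=(-1)^{\ell(w)}f(x)\qquad\text{for }w\in W_U.
\end{equation}
By the Cauchy--Schwarz inequality, $\omega\,|f(x)|^2\le\|f\|^2$. So $h_U=0$ if
$\omega=\infty$, and the lemma holds in this case.

Suppose $\omega<\infty$. Define $\sigma_x(y)=(-1)^{\ell(w)}q_w^{-1}$ if
$w=\delta(x,y)\in W_U$, and $\sigma_x(y)=0$ otherwise. Then $\|\sigma_x\|^2=\omega$,
and $\sigma_x\in\St_U$ by the gate property. By~\eqref{eq:radial} we have
$\langle f,\sigma_x\rangle=\omega f(x)$ for all $f\in\St_U$. Hence $h_U$ sends the
characteristic function of $x$ to $\omega^{-1}\sigma_x$. In particular
$\tau(h_U)=\omega^{-1}$.
\end{proof}

Recall that two projections $p$ and $q$ in a von Neumann algebra with a tracial state
$\tau$ are \emph{free} if every non-empty product whose factors are alternately
$p-\tau(p)$ and $q-\tau(q)$ has trace zero. This property is preserved when $p$ or $q$
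is replaced by its complement.

\begin{proposition}[Freeness]\label{prop:free}
Let $s,s'\in U\subseteq S$ be such that $ss'$ has infinite order. Put
$A=U\setminus\{s'\}$, $B=U\setminus\{s\}$, and $Z=A\cap B$, and suppose $h_Z\ne0$.
Then $h_A$ and $h_B$ are free in the algebra $h_Z\calm h_Z$ with the state
$\tau/\tau(h_Z)$.
\end{proposition}

\begin{proof}
Clearly $h_A,h_B\le h_Z$. For $V\in\{A,B\}$, Lemma~\ref{lem:kernel} shows that the
matrix coefficient at $(x,y)$ of the centred operator
\[
  h_V-\frac{\tau(h_V)}{\tau(h_Z)}\,h_Z
\]
vanishes unless $\delta(x,y)\in W_V\setminus W_Z$. So it suffices to prove the
following. Let $k\ge1$, let $V_1,\dots,V_k$ alternate between $A$ and $B$, and let
$x_0,\dots,x_k$ be chambers with $\delta(x_{i-1},x_i)\in W_{V_i}\setminus W_Z$. Then
$x_k\ne x_0$.

We have $W_U=W_A*_{W_Z}W_B$. The edges of the Bass--Serre tree are the left cosets of
$W_Z$. Put $e_i=\delta(x_0,x_i)W_Z$. We show by induction that $e_0,\dots,e_i$ is a
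path without backtracking, in which $e_{i-1}$ and $e_i$ meet at a coset of $W_{V_i}$.
For $i=k$ this gives $e_k\ne e_0$, as required.

Put $v=\delta(x_0,x_{i-1})$ and let $v_0$ be the shortest element of $vW_{V_i}$. We
claim that $v_0\in vW_Z$. This is clear for $i=1$. For $i\ge2$ the vertex $vW_{V_i}$ is
the endpoint of $e_{i-1}$ which is further from $e_0$, because $V_i\ne V_{i-1}$. The
prefixes of a reduced word for $v_0$ determine a connected set of edges, which contains
$e_0$ and an edge at $vW_{V_i}$. This set must contain $e_{i-1}$. So some prefix lies in
$vW_Z\subseteq vW_{V_i}$, and by minimality this prefix is $v_0$.

Let $z$ be the gate of the $V_i$-residue of $x_{i-1}$ as seen from $x_0$. By the claim
and~\eqref{eq:gate}, $z$ and $x_{i-1}$ lie in the same $Z$-residue. The chamber $x_i$
does not lie in this residue, so $\delta(z,x_i)\in W_{V_i}\setminus W_Z$. Hence
$e_i=v_0\,\delta(z,x_i)W_Z$ is an edge at $vW_{V_i}$ which is different from
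$e_{i-1}=v_0W_Z$.
\end{proof}

Put $\eta(x)=x\ln x$ and $\eta(0)=0$. The joint law of two free projections is
classical. We derive the consequence which we need.

\begin{lemma}[Two free projections]\label{lem:two_projections}
Let $p$ and $q$ be free projections in a von Neumann algebra with a faithful normal
tracial state $\tau$. Put $\alpha=\tau(p)$ and $\beta=\tau(q)$, and suppose
$\alpha+\beta\le1$. Then $b=p(1-q)p$ is injective on the image of $p$. Its spectral
measure $\mu$ on this image, of total mass $\alpha$, satisfies
\[
  \int\ln\lambda\,d\mu(\lambda)=\eta(1-\alpha)+\eta(1-\beta)-\eta(1-\alpha-\beta).
\]
\end{lemma}

\begin{proof}
We may assume $\alpha>0$, so that $1-\beta\ge\alpha>0$. For an element $a$ with
$\tau(a)\ne0$ put $\psi_a(z)=\sum_{k\ge1}\tau(a^k)z^k$ and
$S_a(w)=\frac{1+w}{w}\,\psi_a^{-1}(w)$. A projection of trace $\gamma$ has
$S(w)=(1+w)/(\gamma+w)$. By Voiculescu's theorem~\cite{Voiculescu}, the $S$-transform
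of a product of two free elements is the product of their $S$-transforms. Since $b$
and $p(1-q)$ have the same moments, we get near $0$
\[
  \psi_b^{-1}(w)=\frac{w(1+w)}{(\alpha+w)(1-\beta+w)}.
\]
For $x\ge0$ put $y(x)=\tau\bigl(xb(1+xb)^{-1}\bigr)$. This function is real analytic and
equals $-\psi_b(-x)$ for small $x$. Hence for all $x\ge0$
\begin{equation}\label{eq:quadratic}
  x\,(\alpha-y)(1-\beta-y)=y\,(1-y).
\end{equation}
The function $y$ increases strictly from $0$ to the trace of the support of $b$, which
is at most $\alpha$. By~\eqref{eq:quadratic} we have $(\alpha-y(x))^2\le1/x$. So the
support of $b$ has trace $\alpha$ and equals $p$.

The derivative of $\tau(\ln(1+xb))$ is $y(x)/x$. Integration by parts gives, for $t>0$,
\[
  \int\ln(\lambda+t^{-1})\,d\mu(\lambda)=\int_0^t\frac{y(x)}x\,dx-\alpha\ln t
  =(y(t)-\alpha)\ln t-\int_0^{y(t)}\ln x(y)\,dy .
\]
Let $t\to\infty$. The first term on the right tends to $0$. Solving~\eqref{eq:quadratic}
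for $x$, we obtain
\[
  \int\ln\lambda\,d\mu(\lambda)=\int_0^\alpha\ln\frac{(\alpha-y)(1-\beta-y)}{y\,(1-y)}\,dy
  =\int_0^\alpha\ln\frac{1-\beta-y}{1-y}\,dy ,
\]
and the last integral has the asserted value.
\end{proof}

\section{\texorpdfstring{$L^2$}{L2}-torsion of a building}\label{sec:torsion}

For the induction we need a statement which also covers the case $\chi_U>0$.

\begin{theorem}[Determinants of the complexes $C_U$]\label{thm:determinants}
Suppose that the nerve is a flag complex and that $\chi_U\ge0$ for all $U\subseteq S$.
Then for every $U\subseteq S$ the complex $\overline C_U$ is $\det$-$L^2$-acyclic, and
\begin{equation}\label{eq:determinants}
  2\,\Theta(U)+\eta(\chi_U)=\sum_{T'\in\cals,\;T'\subseteq U}\ \sum_{T\subseteq T'}(-1)^{|T'|-|T|}\,\frac{\ln D_T}{N_T}.
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $|U|$. If $U$ is spherical, then both sides equal $\ln D_U/N_U$, by
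Lemma~\ref{lem:spherical} and M\"obius inversion.

Suppose that $U$ is not spherical. As the nerve is flag, there are $s,s'\in U$ such that
$ss'$ has infinite order. Define $A$, $B$, and $Z$ as in Proposition~\ref{prop:free}.
Every spherical subset of $U$ lies in $A$ or in $B$. Therefore
$\chi_U=\chi_A+\chi_B-\chi_Z$, and the right hand side of~\eqref{eq:determinants} obeys
the same rule. It remains to show that $\overline C_U$ is $\det$-$L^2$-acyclic and that
\begin{equation}\label{eq:goal}
  2\bigl(\Theta(U)-\Theta(A)-\Theta(B)+\Theta(Z)\bigr)=\eta(\chi_A)+\eta(\chi_B)-\eta(\chi_Z)-\eta(\chi_U).
\end{equation}

Put $p=h_Z-h_A$ and $q=h_Z-h_B$, with images $P$ and $Q$. Then
$\St_A^\perp=\St_Z^\perp\oplus P$ and $\St_B^\perp=\St_Z^\perp\oplus Q$. We first
consider a complex $K$ in which $P$ and $Q$ have been made orthogonal. Put $K^k=C^k_U$
for $k\ge1$, with the same differentials, and let $K^0$ be the external orthogonal sum
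$\St_Z^\perp\oplus P\oplus Q$. Write $d_u$ for the component of $d^0_U$ of type
$u\in U$. Define the components of $d^0_K(z,y,y')$ to be
\[
  d_u(z)\ \text{ for }u\in Z,\qquad d_s(z+y),\qquad d_{s'}(z+y').
\]
The components with type in $A$ are those of $d^0_A(z+y)$, and the components with type
in $B$ are those of $d^0_B(z+y')$. Hence $K$ is a cochain complex.

Let $E$ be the subcomplex of $K$ which consists of $Q$ in degree $0$ and of the
summands $\ell^2(\calc_T)$ with $s'\in T$ in positive degrees. It is also a subcomplex
of $\overline C_B$, and we have exact sequences
\[
  0\to E\to\overline C_B\to\overline C_Z\to0,\qquad 0\to E\to K\to\overline C_A\to0
\]
as in Lemma~\ref{lem:basics}~\eqref{basics:sum}. By the induction hypothesis, $E$ and
then $K$ are $\det$-$L^2$-acyclic, and
\begin{equation}\label{eq:K}
  \Theta(K)=\Theta(A)+\Theta(B)-\Theta(Z).
\end{equation}

Next we compare $\overline C_U$ with $K$. We have $\St_U=\St_A\cap\St_B$. Let $M$ be the
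orthogonal complement of $\St_U$ in $\St_Z$. The map
\[
  j\colon M\to P\oplus Q,\qquad x\mapsto(px,qx)
\]
is injective. Since $d_s(x)=d_s(px)$ and $d_{s'}(x)=d_{s'}(qx)$ for $x\in M$, the
differential of $\overline C_U$ on $\St_U^\perp=\St_Z^\perp\oplus M$ is
$d^0_K\circ(\id\oplus j)$. We claim that $j$ has dense image and that
\begin{equation}\label{eq:j}
  \frac{2\ln\det(j)}{\vol(G)}=\eta(\chi_A)+\eta(\chi_B)-\eta(\chi_Z)-\eta(\chi_U).
\end{equation}
Granting this, the differentials of $\overline C_U$ and $K$ in degree $0$ are both
injective and their images have the same closure. So $\overline C_U$ is $L^2$-acyclic.
By Lemma~\ref{lem:basics}~\eqref{basics:det} their determinants differ by the factor
$\det(j)>0$. Hence $\overline C_U$ is $\det$-$L^2$-acyclic, and~\eqref{eq:goal} follows
from~\eqref{eq:K} and~\eqref{eq:j}.

To prove the claim, note that $\tau(h_V)=\chi_V$ for $V=A,B,Z$ by~\eqref{eq:dimension}.
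If $\chi_Z=0$, then $P=Q=M=0$ and $\chi_A=\chi_B=\chi_U=0$, so there is nothing to
show. Otherwise $p$ and $q$ are free in $h_Z\calm h_Z$ by Proposition~\ref{prop:free}.
Their normalised traces $\alpha$ and $\beta$ satisfy
\[
  1-\alpha=\frac{\chi_A}{\chi_Z},\qquad 1-\beta=\frac{\chi_B}{\chi_Z},\qquad
  1-\alpha-\beta=\frac{\chi_U}{\chi_Z}\ge0 .
\]
On $P\oplus Q$ we have
\[
  jj^*=\begin{pmatrix}1&pq\\qp&1\end{pmatrix}
  =\begin{pmatrix}1&pq\\0&1\end{pmatrix}
   \begin{pmatrix}p(1-q)p&0\\0&1\end{pmatrix}
   \begin{pmatrix}1&0\\qp&1\end{pmatrix}.
\]
By Lemma~\ref{lem:two_projections} this operator is injective, so $j$ has dense image.
The same lemma and Lemma~\ref{lem:basics}~\eqref{basics:det} give
\[
  \frac{2\ln\det(j)}{\vol(G)}=\chi_Z\cdot\bigl(\eta(\chi_A/\chi_Z)+\eta(\chi_B/\chi_Z)-\eta(\chi_U/\chi_Z)\bigr).
\]
This is~\eqref{eq:j}, because $\chi_A+\chi_B-\chi_U=\chi_Z$.
\end{proof}

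Now suppose that $L$ is a PL triangulation of $S^{n-1}$. Then the Davis chamber is an
$n$-disc whose boundary carries the cell structure dual to $L$. With suitable
orientations its cellular chain complex is the augmented cochain complex of $L$. We give
$X$ the induced $G$-$CW$-structure. It has one cell of dimension $n-|T|$ for each residue
of spherical type $T$, and its $L^2$-chain complex is $C_S^{n-*}$.

The space $X$ is $\CAT(0)$, see~\cite[Chapter~18]{Davis}. If $G$ is torsion-free, then
$G\backslash X$ is a finite model for $BG$ and the Whitehead group of $G$
vanishes~\cite{BL}. So $\rho^{(2)}(X;\caln(G))=\rho^{(2)}(G)$ for every virtually
torsion-free $G$, provided that $X$ is $\det$-$L^2$-acyclic.

\thmMain

\begin{proof}
Let the nerve have dimension $n-1$. Theorem~\ref{thm:determinants}
and~\eqref{eq:dimension} give $\tau(h_S)=\chi_S=0$. Hence $C_S=\overline C_S$, so $X$ is
$\det$-$L^2$-acyclic and
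\begin{equation}\label{eq:rho_Theta}
  \rho^{(2)}(X;\caln(G))=(-1)^{n-1}\cdot\vol(G)\cdot\Theta(S).
\end{equation}
The link of $T\in\cals$ in $L$ is a sphere of dimension $n-1-|T|$, and therefore
\[
  \sum_{T'\in\cals,\;T'\supseteq T}(-1)^{|T'|-|T|}=(-1)^{n-|T|}.
\]
So~\eqref{eq:determinants} reads $2\,\Theta(S)=\sum_{T\in\cals}(-1)^{n-|T|}\ln D_T/N_T$.
\end{proof}

\section{Computations}

\subsection{Trees and Fuchsian buildings}
The Steinberg lattice of a panel with $m$ chambers is the root lattice $A_{m-1}$, which
has rank $m-1$ and Gram determinant $m$. Hence
\[
  \frac{\ln D_{\{s\}}}{N_{\{s\}}}=g\Bigl(\frac1{q_s+1}\Bigr).
\]

\begin{example}[Trees]
Let $X$ be the $k$-regular tree with $k\ge3$, so that the chambers are the edges.
Theorem~\ref{thm:determinants} gives $2\,\Theta(S)=2g(1/k)-\eta(1-2/k)$. There are
$k/2$ edges per vertex, so the logarithm of the determinant of the Laplacian, per
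vertex, is
\[
  k\cdot\Theta(S)=\ln\frac{(k-1)^{k-1}}{(k^2-2k)^{k/2-1}} .
\]
This is McKay's constant~\cite{McKay,Lyons}.
\end{example}

A building is \emph{Fuchsian} if $W$ is generated by the reflections in the sides of a
compact hyperbolic polygon. It is \emph{thick} if $q_s\ge2$ for all $s$.

\begin{corollary}\label{cor:Fuchsian}
Let $G$ be a uniform lattice in a thick Fuchsian building. Then $X$ is $L^2$-acyclic if
and only if $\chi_S=0$. In this case the conclusions of Theorem~\ref{thm:main} hold.
\end{corollary}

\begin{proof}
The condition is necessary, since $\vol(G)\chi_S$ is the $L^2$-Euler characteristic of
$X$. Suppose that it holds. A triangle would have $\chi_S>1-3\cdot\frac13=0$, so the
nerve is a cycle of length at least four and hence flag. Each $s\in U$ has at most two
neighbours $s'$, and $N_{\{s,s'\}}\ge2N_{\{s\}}$ for both. Thus
$\chi_{U\setminus\{s\}}\ge\chi_U$. It follows that $\chi_U\ge\chi_S=0$ for all $U$, so
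the building is critical.
\end{proof}

\subsection{Graph products of finite groups}
The chambers of the building of $\Gamma(L,m)$ are the group elements, and the $s$-panels
are the left cosets of $\langle x_s\rangle$, see~\cite[Chapter~18]{Davis}. The covolume
is $1$. The kernel of $\Gamma(L,m)\to\prod_s\IZ/m_s$ acts freely on $X$ and is therefore
torsion-free.

Put $a_s=1/m_s$. Then $\chi_U=\sum_T\prod_{s\in T}(-a_s)$, where $T$ runs through the
spherical subsets of $U$. This polynomial makes sense for arbitrary real weights
$a_s\ge0$, and it satisfies
\begin{equation}\label{eq:recursion}
  \chi_{U\cup\{s\}}=\chi_U-a_s\cdot\chi_{U\cap\lk(s)}\qquad\text{for }s\notin U.
\end{equation}

\thmGraphProd

\begin{proof}
For $T\in\cals$ the Steinberg lattice is the tensor product of the lattices $A_{m_s-1}$
with $s\in T$. So $r_T/N_T=\prod_{s\in T}(1-a_s)$ and
$\disc_T=\prod_{s\in T}m_s^{r_T/(m_s-1)}$. This gives
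\[
  \frac{\ln D_T}{N_T}=\sum_{s\in T}g(a_s)\prod_{u\in T\setminus\{s\}}(1-a_u).
\]
By M\"obius inversion the inner sum in~\eqref{eq:determinants} is
$\sum_{s\in T'}g(a_s)\prod_{u\in T'\setminus\{s\}}(-a_u)$. Summing over $T'\in\cals$, we
get $2\,\Theta(S)=\sum_sg(a_s)\chi_{\lk(s)}$. The formula now follows
from~\eqref{eq:rho_Theta}.

The function $g$ is strictly concave on $[0,\frac12]$ and vanishes at both endpoints, so
it is positive in between. It remains to show that $\chi_U>0$ for all $U\ne S$ if $L$ is
not a join. Let $U$ be minimal with $\chi_U=0$; it is non-empty. If $U\ne S$, then there
is $s\notin U$ with $U\not\subseteq\lk(s)$, because $L$ is not a join. By minimality
$\chi_{U\cap\lk(s)}>0$. Then~\eqref{eq:recursion} gives $\chi_{U\cup\{s\}}<0$, which
contradicts criticality.
\end{proof}

\subsection{Critical buildings in all dimensions}

\thmExistence

\begin{proof}
We first construct flag PL spheres $L_k$ of dimension $n-1$, for $k\ge2$, which are not
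joins, have $O(k)$ vertices, and contain pairwise non-adjacent vertices $w_1,\dots,w_k$
with isomorphic links.

For $n=2,3,4$ take a compact right-angled hexagon, dodecahedron, or $120$-cell in
$\IH^n$, and choose three pairwise disjoint facets $u,v,w$. Reflecting alternately in the
copies of $u$ and of $v$, we form a chain of $k$ copies of the polytope. Their union is a
compact right-angled polytope, and we let $L_k$ be its nerve. The $k$ copies of $w$ are
pairwise disjoint congruent facets. A cocompact hyperbolic reflection group is
irreducible, so $L_k$ is not a join. Every building of this type is $\CAT(-1)$,
see~\cite[Chapter~18]{Davis}, so all groups $\Gamma(L_k,m)$ are hyperbolic.

For $n\ge5$ take an iterated barycentric subdivision of the boundary of the $n$-simplex
which has three vertices $u,v,w$ at pairwise distance at least $3$. Take $k$ copies. For
$i<k$ remove from the $i$th and the $(i+1)$st copy the open star of $u$ if $i$ is odd,
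and of $v$ if $i$ is even, and identify the two links. The result $L_k$ is a PL sphere.
It is flag, since it is glued from flag complexes along disjoint full subcomplexes in a
chain. It is not a join, since two copies of $w$ have distance at least $3$.

Now we choose the orders. Let $S$ be the vertex set of $L_k$, put
$S'=S\setminus\{w_1,\dots,w_k\}$, and give every $s\in S'$ the order $m_s=N=2|S|$.
Induction using~\eqref{eq:recursion} shows that $1\ge\chi_U\ge1-|U|/N>0$ for
$U\subseteq S'$, and that $\chi_U$ decreases as $U\subseteq S'$ grows. The number
$\lambda=\chi_{\lk(w_i)}$ is independent of $i$, and
\[
  \chi_S=\chi_{S'}-\lambda\cdot\sum_{i=1}^ka_{w_i}.
\]
So we need $\sum_ia_{w_i}=\chi_{S'}/\lambda$. The right hand side is a fraction $b/c$
with integers $1\le b\le c\le N^n$.

Choose $j$ with $c\le2^j<2c$ and write $2^jb=b_1c+b_0$ with $0\le b_0<c$. Then
\[
  \frac bc=\frac{b_1}{2^j}+\frac{b_0}{2^jc},\qquad b_1\le2^j,\quad b_0<2^j .
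\]
The binary expansions of $b_1$ and $b_0$ express $b/c$ as a sum of at most $2j+1$ unit
fractions. Split each of them into three equal parts. Since $j=O(\ln k)$, we have at
most $k$ terms if $k$ is large. By splitting terms into halves we reach exactly $k$ unit
fractions, all with denominator at least $3$. Take these denominators as the orders
$m_{w_i}$. Then $\chi_S=0$.

Finally we check that $\chi_U\ge0$ for all $U$. Multiply the weights $a_{w_i}$ by a
parameter $\theta\in[0,1]$, so that $\chi_S=(1-\theta)\chi_{S'}$. For $\theta=0$ all
$\chi_U$ are positive. Let $\theta_0$ be the least parameter at which some $\chi_V$
vanishes. At $\theta_0$ all $\chi_U$ are non-negative, so~\eqref{eq:recursion} gives
$\chi_S\le\chi_V=0$. Hence $\theta_0=1$, and $(L_k,m)$ is critical for all large $k$.
\end{proof}

\subsection{Automorphisms of free groups}
An automorphism $\Phi$ of $F$ is \emph{atoroidal} if no positive power of it fixes a
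non-trivial conjugacy class. It is \emph{fully irreducible} if no positive power fixes
the conjugacy class of a proper non-trivial free factor.

In this subsection $L$ is a cycle of length $p\ge5$, all $m_i$ are at least $3$, and
$\sum_i(a_i-a_ia_{i+1})=1$. The last condition says $\chi_S=0$, so $(L,m)$ is critical by
the proof of Corollary~\ref{cor:Fuchsian}. Put $\Gamma=\Gamma(L,m)$. The complex $X$ is
made of regular right-angled hyperbolic $p$-gons, and the link of a vertex of type
$\{i,i+1\}$ is the complete bipartite graph with parts of size $m_i$ and $m_{i+1}$. So
$X$ is $\CAT(-1)$ and $\Gamma$ is hyperbolic. The next lemma uses the method
of~\cite{Wise}.

\begin{lemma}\label{lem:subgroups}
Let $H\le\Gamma$ be finitely presented and torsion-free. Then $H$ has a finite
classifying space. If $\chi(H)=0$, then $H$ is infinite cyclic or has finite index.
\end{lemma}

\begin{proof}
We may assume $H\ne1$. Take a finite connected subgraph of $H\backslash X$ which carries
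the fundamental group, and attach finitely many van Kampen diagrams to it to kill the
kernel of the map to $H$. This gives a combinatorial map from a finite $2$-complex to
$H\backslash X$ which is an isomorphism on $\pi_1$. Repeatedly identify two edges with
the same initial vertex and the same image, or two $2$-cells with the same boundary and
the same image. Each step is surjective on $\pi_1$. We end with a finite connected
complex $Y$ and a map $Y\to H\backslash X$ which is injective on links and an
isomorphism on $\pi_1$. The links of $Y$ have girth at least four, so $Y$ is locally
$\CAT(-1)$ and hence a model for $BH$.

Collapse free faces as long as possible. Then every link of $Y$ has at least two
vertices, and none of them has valence one.

For a vertex $v$ of type $\{i,i+1\}$ put $c_v=a_i+a_{i+1}-2a_ia_{i+1}$. Then
$1-2c_v=(1-2a_i)(1-2a_{i+1})>0$. By hypothesis the numbers $c_v$ at the corners of each
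polygon add up to $2$. Suppose that the link of $v$ in $Y$ has $e$ edges, and that it has
$j\le m_i$ and $j'\le m_{i+1}$ vertices in the two parts. Put $\kappa(v)=2-j-j'+c_ve$.
Counting cells gives
\[
  2\chi(Y)=\sum_v\kappa(v).
\]

If $e=0$, then $\kappa(v)\le0$, with equality only if the link consists of two points.
If $e>0$, then the link contains a cycle, so $j,j'\ge2$, and
$\kappa(v)\le2-j-j'+c_vjj'$. This bound is affine in each of $j$ and $j'$. At the four
corners of $[2,m_i]\times[2,m_{i+1}]$ it takes the values
\[
  2(2c_v-1),\qquad m_i(2c_v-1),\qquad m_{i+1}(2c_v-1),\qquad 0 .
\]
So again $\kappa(v)\le0$, now with equality only if the link of $v$ is the whole link of
its image.

Suppose $\chi(Y)=0$, so that $\kappa$ vanishes. If $Y$ has no $2$-cell, then it is a
circle. Otherwise some vertex has the whole link. Every edge at such a vertex lies in a
$2$-cell, so its neighbours have the whole link as well. Hence $Y\to H\backslash X$ is a
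covering. Then $H\backslash X$ is compact and $H$ has finite index.
\end{proof}

\thmAutos

\begin{proof}
Let $\Gamma_0\le\Gamma$ be torsion-free of finite index. It has a finite $2$-dimensional
classifying space and is $L^2$-acyclic by Theorem~\ref{thm:main}. It is hyperbolic and
acts geometrically on the $\CAT(0)$ square complex obtained by subdividing $X$. So it is
virtually special and virtually RFRS by Agol's theorems~\cite{Agol13,Agol08}.

By~\cite[Theorem~5.4]{Kielak}, a non-trivial $L^2$-acyclic virtually RFRS group of type
$FP_2$ and cohomological dimension at most two has a subgroup $F\rtimes_\Phi\IZ$ of
finite index with $F$ of type $FP_2$. Fel'dman's formula~\cite[Theorem~5.5]{Bieri} gives
$\cd_\IQ(F)=\cd_\IQ(F\rtimes_\Phi\IZ)-1\le1$. Since $F$ is torsion-free, it is
free~\cite{Dunwoody}.

Consider any subgroup $F\rtimes_\Phi\IZ$ as in the theorem, with stable letter $t$. It
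contains no $\IZ^2$, so $\Phi$ is atoroidal. Suppose that $\Phi^k(A)=fAf^{-1}$ for some
$k\ge1$, some $f\in F$, and a proper non-trivial free factor $A$. Then
$H=\langle A,f^{-1}t^k\rangle\cong A\rtimes\IZ$ is finitely presented and not cyclic, and
$\chi(H)=0$. It has infinite index, because $H\cap F=A$. This contradicts
Lemma~\ref{lem:subgroups}, so $\Phi$ is fully irreducible.

Free groups are sofic, so $\rho^{(2)}(\Phi)=\rho^{(2)}(F\rtimes_\Phi\IZ)$
by~\cite[Section~6]{HL}. This equals $d\cdot\rho^{(2)}(\Gamma)$, which is given by
Theorem~\ref{thm:graph_products}.

For the last assertion let $k\ge3$, and label the $2k$-cycle alternately by $k+1$ and
$k(k-1)$. The hypothesis holds, since
\[
  \frac k{k+1}+\frac k{k(k-1)}-\frac{2k}{(k+1)k(k-1)}=1 .
\]
We have $m\cdot g(1/m)=(m-1)\ln(m-1)-(m-2)\ln m$. So the corresponding number
$\rho^{(2)}(\Phi)$ is a rational linear combination of
\[
  \ln(k-1),\qquad\ln k,\qquad\ln(k+1),\qquad\ln(k^2-k-1),
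\]
in which the last coefficient is non-zero. The integer $k^2-k-1$ is coprime to
$(k-1)k(k+1)$. Hence, when $\rho^{(2)}(\Phi)$ is written in terms of logarithms of
primes, every prime divisor of $k^2-k-1$ occurs. If $k$ is divisible by all primes in a
given finite set, then these divisors lie outside that set. As the logarithms of the
primes are linearly independent over $\IQ$, the span has infinite dimension.
\end{proof}

For $k=3$ we obtain the hexagon from the introduction, with
$-\rho^{(2)}(\Gamma)=g(\frac14)+\frac34\,g(\frac16)$.

\subsection{The set of values}

\thmDense

\begin{proof}
Suppose that $\sum_{i=1}^k1/n_i=1$ with integers $3\le n_1\le\dots\le n_k$. Put $M=n_k$,
so that $3\le k\le M$, and put $N=2+(k-2)M(M+1)$. Label the $2k$-cycle by
\[
  n_1,\ N,\ n_2,\ N,\ \dots,\ n_{k-1},\ N,\ M+1,\ N,
\]
and let $\Gamma$ be the graph product. The reciprocals of the labels in odd positions
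add up to $\sigma=1-\frac1{M(M+1)}$. Thus $\chi_S=1-\frac kN-(1-\frac2N)\sigma=0$, and
Theorem~\ref{thm:autos} applies to $\Gamma$.

A finite normal subgroup of $\Gamma$ fixes a vertex of $X$, so it lies in some
$J=\langle x_i,x_{i+1}\rangle$. The cycle has length at least six, so $J$ and $x_{i+3}$
generate a free product. Hence $J\cap x_{i+3}Jx_{i+3}^{-1}=1$, and the normal subgroup is
trivial. So $\Gamma$ belongs to the class in the theorem.

By Theorem~\ref{thm:graph_products},
\[
  -2\rho^{(2)}(\Gamma)=\Bigl(1-\frac2N\Bigr)\Bigl(\,\sum_{i<k}g(1/n_i)+g\bigl(1/(M+1)\bigr)\Bigr)+(k-2\sigma)\,g(1/N).
\]
For $0<a<1$ we have
\begin{equation}\label{eq:g}
  a\ln(1/a)-a\le g(a)\le a\ln(1/a).
\end{equation}
Since $kM^2/3\le N\le M^3$, it follows that $k\,g(1/N)\le9M^{-2}\ln M$. Consequently, along
any sequence of examples with $M\to\infty$ and $\sum_ig(1/n_i)\to x<\infty$, we have
$-2\rho^{(2)}(\Gamma)\to x$.

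Fix $y>0$. For $j\ge1$ put $\varepsilon=1/(3\cdot2^j)$ and
$r=\lceil e^{y/\varepsilon}\rceil$, and use the decomposition
\[
  1=\frac13+\sum_{i=0}^j\frac1{3\cdot2^i}+r\cdot\frac\varepsilon r ,
\]
whose last summand stands for $r$ equal unit fractions. By~\eqref{eq:g},
\[
  r\,g(\varepsilon/r)=\varepsilon\ln r+O\bigl(\varepsilon\ln(1/\varepsilon)\bigr),
\]
which tends to $y$ as $j\to\infty$. The contribution of the other summands tends to the
finite number $2c:=g(\frac13)+\sum_{i\ge0}g\bigl(\frac1{3\cdot2^i}\bigr)$. Hence
$-\rho^{(2)}(\Gamma)$ tends to $c+y/2$.
\end{proof}

Our formula gives opposite signs in dimensions two and three. Together with the
combination formula of Hughes and L\"uck, this has the following consequence.

\begin{corollary}\label{cor:no_gap}
The $L^2$-torsions of the $\det$-$L^2$-acyclic torsion-free hyperbolic groups of
cohomological dimension at most three are dense in $\IR$.
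\end{corollary}

\begin{proof}
Theorems~\ref{thm:graph_products} and~\ref{thm:existence} for $n=3$ provide such a group
$G_+$ with $\rho^{(2)}(G_+)>0$. By Theorem~\ref{thm:autos} there is a hyperbolic
free-by-cyclic group $G_-$ such that $\rho^{(2)}(G_-)$ is negative and is not a rational
multiple of $\rho^{(2)}(G_+)$.

Amalgamate $a\ge1$ copies of $G_+$ and $b\ge1$ copies of $G_-$, one at a time, along
maximal infinite cyclic subgroups. Each group obtained is torsion-free, has dimension at
most three, and is hyperbolic by~\cite{BF}. The group $\IZ$ is $\det$-$L^2$-acyclic with
$\rho^{(2)}(\IZ)=0$. So the formula for amalgamated products in~\cite[Section~3]{HL}
shows that the final group is $\det$-$L^2$-acyclic with $L^2$-torsion
$a\,\rho^{(2)}(G_+)+b\,\rho^{(2)}(G_-)$. These numbers are dense in $\IR$ by Kronecker's
theorem.
\end{proof}

\end{document}
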